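\documentclass[onecolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Heisenberg-limited gyroscopy with centre-of-mass-squeezed Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled atoms in a rotating anisotropic trap can measure rotations below the shot-noise limit, but existing schemes rely on small many-body gaps and are aimed at few-atom samples. We show that the same trap allows Heisenberg-limited measurements for arbitrarily large atom number $N$. A weak stirring pulse at the trap frequency squeezes the centre of mass of the cloud, while interactions return its internal motion to the ground state. We prove this for the full many-body dynamics with a finite-range interaction, without mean-field, two-mode or Landau-level approximations. The energy per atom stays bounded, and the time spent on preparation and read-out can be made to grow more slowly than any given power of $N$. One image of the cloud, with a resolution independent of $N$, gives a precision that scales as $1/N$ and can be brought arbitrarily close to the Heisenberg limit, prefactor included. When atoms are lost, the scheme can instead be tuned to approach the quantum limit set by the loss.
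\end{abstract}

\maketitle

\section{Introduction}

Trapped atoms are attractive candidates for compact gyroscopes. The price of a small trap is that each atom carries little angular momentum and so responds only weakly to a rotation. Entanglement can make up for this, since it allows the uncertainty obtained with $N$ atoms to fall from the shot-noise scaling $N^{-1/2}$ to the Heisenberg scaling $N^{-1}$ \cite{GLM,PS}. The gain is large only if many atoms can be entangled and read out within the lifetime of the sample.

Rico-Gutierrez, Spiller and Dunningham \cite{Rico} proposed a complete scheme based on the entangled state that forms when a vortex enters a stirred condensate. Their simulations, for $N\le12$ and two Landau levels, showed a modest gain over shot noise. Slow adiabatic preparation restricts that scheme to small samples, and particle loss was left open. Cooling and Dunningham later added adaptive tuning for $N=6$ \cite{Cooling}. More recently, Dengis \emph{et al.} \cite{Dengis} obtained the Heisenberg limit with vortex NOON states in a two-mode model of an anisotropic trap. They shortened an exponentially slow tunnelling process by counterdiabatic driving for $N\le8$, and by chaos-assisted tunnelling for larger $N$. A NOON state, however, loses its whole signal when one atom escapes. Related proposals use rings and small lattices \cite{Ragole,Baak,Ymai}. We know of no derivation, for a trapped gas with all its modes retained, of a gyroscope that remains both fast and Heisenberg limited as $N\to\infty$.

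This paper provides one, using ingredients that are separately familiar. In a harmonic trap the centre of mass decouples from the interactions \cite{Kohn}. Stirring at the trap frequency can squeeze the orbit of every atom and stretch the cloud \cite{Fletcher}. An interacting condensate can also resist this deformation \cite{Recati,Chen}, and has been seen to spiral out of the trap as a rigid body \cite{Rosenbusch}. Centre-of-mass squeezing has been proposed as a metrological resource for optical solitons \cite{Tsang} and spin-orbit-coupled gases \cite{Gietka}, and interaction gaps have been proposed as a protection for collective spin states \cite{Rey}.

Our main step is to prove that the rigid-body instability can be made coherent. It reduces the variance of one centre-of-mass quadrature by a factor of order $N$, and the probability of leaving even one internal excitation behind is smaller than any power of $1/N$. The result is a highly entangled cloud whose size does not grow with $N$. We first use this fact to construct the gyroscope and then prove it in Sec.~\ref{sec:proof}.

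\section{Model}

We consider $N$ bosons in a two-dimensional harmonic trap with an anisotropy $A(t)$ that rotates at the rate $\Omega$. In units where $\hbar$, the atomic mass and the trap frequency equal one, the rotating-frame Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\left[h_i+2A(t)(x_i^2-y_i^2)-\Omega\,\ell_i\right]+g\sum_{i<j}v(\bm r_i-\bm r_j),
\qquad v(\bm r)=\frac{e^{-r^2/w^2}}{\pi w^2},
\label{H}
\end{equation}
where $h_i=(-\nabla_i^2+r_i^2)/2$ and $\ell_i$ is the angular momentum of atom $i$. This is the model of Ref.~\cite{Rico}, except in the treatment of the contact interaction, which must be regularised in two dimensions. Instead of truncating the basis, we give it an arbitrary fixed range $w>0$. We write
\begin{equation}
\eta=gN,\qquad K=\sum_ih_i,\qquad L=\sum_i\ell_i,\qquad V=\frac1N\sum_{i<j}v(\bm r_i-\bm r_j).
\end{equation}

Each atom has two circular modes $a_i$ and $b_i$, with
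\begin{equation}
h_i=n_i+1,\qquad n_i=a_i^\dagger a_i+b_i^\dagger b_i,\qquad
\ell_i=b_i^\dagger b_i-a_i^\dagger a_i,\qquad x_i+iy_i=b_i^\dagger+a_i .
\end{equation}
The centre-of-mass modes are $a=\sum_ia_i/\sqrt N$ and $b=\sum_ib_i/\sqrt N=(q+ip)/\sqrt2$. Since the trap is quadratic, $H$ is the sum of an internal part, which contains the interaction, and
\begin{equation}
H_{\rm cm}=1+(1+\Omega)a^\dagger a+(1-\Omega)b^\dagger b
+A(t)\left[(b^\dagger+a)^2+(b+a^\dagger)^2\right].
\label{Hcm}
\end{equation}
The gas starts in the ground state of the static isotropic trap, $|\Xi_0\rangle=|0\rangle_{\rm cm}|\chi_0\rangle$. Here $|\chi_0\rangle$ is the interacting internal ground state, which has zero angular momentum.

We also need benchmarks that do not reward a scheme simply for using a larger cloud. An external rotation adds $\Omega_{\rm ext}L$ to $H$ for a time $\tau$. For one run, the Cram\'er--Rao inequality reads $\Delta\Omega_{\rm ext}\ge F_Q^{-1/2}$, and in an isotropic trap the quantum Fisher information obeys $F_Q\le4\tau^2(\Delta L)^2$ \cite{BC}. Let $\Delta\ell$ be the standard deviation of the angular momentum of one atom. Every state has $\Delta L\le N\Delta\ell$. Variances add in a product state, and the convexity of $F_Q$ then gives $F_Q\le4\tau^2N(\Delta\ell)^2$ for every unentangled state \cite{PS,Gessner}. The shot-noise and Heisenberg limits are therefore
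\begin{equation}
\Delta\Omega_{\rm SN}=\frac1{2\sqrt N\,\tau\Delta\ell},\qquad
\Delta\Omega_{\rm HL}=\frac1{2N\tau\Delta\ell}.
\label{limits}
\end{equation}
The benchmark of Ref.~\cite{Rico} is the first of these with $\Delta\ell=1/2$. If $L$ is not conserved, the generator is $\int L(t)\,dt$, and the second bound holds with the largest value taken by $\Delta\ell$. A scaling faster than $1/N$ is thus possible only if $\tau\Delta\ell$ grows with $N$.

\section{Quantum interferometric scheme}

The protocol begins with a stirring pulse that entangles the atoms, followed by a displacement of the cloud. The external rotation then imprints a phase, and a second pulse converts that phase into a visible change of position.

Throughout, we fix any $\delta>0$ and choose the interaction strength
\begin{equation}
\eta=N^{-\delta}.
\end{equation}
Order symbols refer to $N\to\infty$, and $O(N^{-\infty})$ means $O(N^{-m})$ for every $m$. Their constants may depend on $\delta$, $w$ and the other fixed parameters introduced below, but not on $N$ or $\tau$.

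\subsection{Fast preparation of the initial entangled state}

Fix a smooth function $\alpha(s)\ge0$ on $[0,1]$ that vanishes near both ends and has integral $1/2$. A pulse of area $\zeta$ is defined by
\begin{equation}
\Omega=1,\qquad A(t)=\eta^2\alpha(t/T),\qquad T=\zeta/\eta^2,
\label{pulse}
\end{equation}
so that $2\int A\,dt=\zeta$. We need only $1\le\zeta\le2\ln N$.

The idea behind this choice is that at $\Omega=1$ the mode $b$ has zero frequency, so an arbitrarily weak anisotropy drives it resonantly. Deformations of the cloud are detuned by an interaction energy of order $\eta\gg A$. The precise statements, proved in Sec.~\ref{sec:proof}, are as follows.

\emph{Internal motion.} Let $|\chi(t)\rangle$ be the internal state that evolves from $|\chi_0\rangle$, and put $|\Xi(t)\rangle=|0\rangle_{\rm cm}|\chi(t)\rangle$. Then, for some phase $\varphi$,
\begin{equation}
\left\|K\left(\Xi(T)-e^{i\varphi}\Xi_0\right)\right\|=O(N^{-\infty}),\qquad
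\max_{0\le t\le T}\|n_1\Xi(t)\|=O(\eta).
\label{internal}
\end{equation}
The same holds if the initial state has an error $O(N^{-\infty})$ in the norm $\|K\cdot\|$.

\emph{Centre-of-mass motion.} The four quadratures evolve linearly. Up to errors $O(N^{-\infty})$ in the coefficients, a complete pulse changes only the phase of $a$, and acts on $(q,p)$ by a matrix with singular values
\begin{equation}
e^{\pm\zeta'},\qquad \zeta'=\zeta+O(\eta^2\zeta).
\label{squeeze}
\end{equation}
Between any two times in the pulse, the propagator and its inverse have norm at most $[1+o(1)]\exp(2\int A\,dt)$. An initial amplitude in mode $a$ is never amplified by more than $1+o(1)$.

We now fix two positive numbers $\mu$ and $\nu$ and apply a pulse with $e^{2\zeta'}=4\nu N$. We choose the axes so that the squeezed quadrature is $p$. We then apply a uniform force, constant in the rotating frame, for a time $\pi$. This amounts to shifting the trap centre and does not affect the internal state. The mode $a$ completes one period and is unchanged, while $b$ is displaced. A force per atom that is independent of $N$ produces
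\begin{equation}
|\Psi_{\rm I}\rangle=|\mu,\nu\rangle_{\rm cm}|\chi_0\rangle,\qquad
\langle q\rangle=\sqrt{2\mu N},\quad\langle p\rangle=0,\quad
(\Delta q)^2=2\nu N,\quad(\Delta p)^2=\frac1{8\nu N}.
\label{PsiI}
\end{equation}
Here $|\mu,\nu\rangle_{\rm cm}$ is Gaussian, with $a$ in its vacuum. We omit errors $O(N^{-\infty})$ in the rest of this section.

To find the resources carried by each atom, write $b_1=b/\sqrt N+\tilde b_1$ and $a_1=a/\sqrt N+\tilde a_1$, where the operators with tildes are internal. By Eq.~(\ref{internal}), a product of one or two of these internal operators maps $|\chi_0\rangle$ to a vector of norm $O(\eta)$. Up to an error $O(\eta)$, they can therefore be dropped from the normally ordered forms of $n_1$, $\ell_1$ and their squares. With $n_b=b^\dagger b$, this gives
\begin{equation}
\langle n_1\rangle=\frac{\langle n_b\rangle}{N}+O(\eta),\qquad
(\Delta\ell)^2=\frac{(\Delta n_b)^2+(N-1)\langle n_b\rangle}{N^2}+O(\eta).
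\label{dlexact}
\end{equation}
For large $N$, the moments of $n_b/N$ are those of the square of a Gaussian variable with mean $\sqrt\mu$ and variance $\nu$. Hence
\begin{equation}
\langle n_1\rangle\to\mu+\nu,\qquad(\Delta\ell)^2\to4\mu\nu+2\nu^2+\mu+\nu .
\label{dl}
\end{equation}
Both limits are finite, and this is where the interactions are essential. An ideal gas would reach the same centre-of-mass state, but it would remain unentangled and each atom would hold of order $N$ quanta.

\subsection{Coupling to an external rotation and phase imprinting}

As in Ref.~\cite{Rico}, the external rotation acts during a waiting time $\tau$, and shifts the rotation rate to $\Omega=1-\Omega_{\rm ext}$. We keep $A=0$ during this stage. The internal state is then stationary, so interactions cause no phase diffusion, however long $\tau$ is. From Eq.~(\ref{Hcm}), up to a global phase,
\begin{equation}
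|\Psi_{\rm II}\rangle=e^{-i\theta b^\dagger b}|\Psi_{\rm I}\rangle,\qquad\theta=\Omega_{\rm ext}\tau .
\end{equation}
The quadrature $p$ becomes $p\cos\theta-q\sin\theta$, so that
\begin{equation}
\langle p\rangle=-\sqrt{2\mu N}\sin\theta,\qquad
(\Delta p)^2=\frac{\cos^2\theta}{8\nu N}+2\nu N\sin^2\theta .
\label{signal}
\end{equation}
We work in a window $|\theta|\le\theta_0/N$ with $\theta_0$ fixed, which is the scale of one fringe of a NOON interferometer.

\subsection{Amplified read-out of the rotation}

A direct measurement of $p$ would require the cloud to be located to within about $1/N$. We avoid this by amplifying the signal before detection, as is done with light, spins and trapped ions \cite{Caves,Davis,Burd}.

We apply a second pulse with $e^{\zeta'}=\kappa N$, where $\kappa>0$ is fixed. Turning the axes of the stirrer conjugates the pulse by a rotation, so we can make $p$ the input quadrature that is stretched. The cloud is then imaged. Along the direction of the stretched output, its measured mean position is
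\begin{equation}
\bar x=\frac{\kappa Np+q_a}{\sqrt{2N}}+\xi .
\end{equation}
Here $p$ refers to $|\Psi_{\rm II}\rangle$ and $q_a$ is a vacuum quadrature of $a$. The imaging error $\xi$ is independent of both, with mean zero and a fixed standard deviation $\sigma$. We use the estimator
\begin{equation}
\Omega_{\rm est}=-\frac{\bar x}{\kappa\sqrt\mu\,N\tau}.
\label{est}
\end{equation}
By Eq.~(\ref{signal}), $\tau\Omega_{\rm est}$ has mean $\sin\theta=\theta+O(N^{-3})$ and variance
\begin{equation}
\frac{\cos^2\theta}{16\mu\nu N^2}+\frac\nu\mu\sin^2\theta+\frac{\sigma^2+1/(4N)}{\kappa^2\mu N^2}.
\end{equation}
The precision of a single run is therefore
\begin{equation}
\Delta\Omega_{\rm ext}=\frac{1+o(1)}{4\sqrt{\mu\nu}\,N\tau}
\sqrt{1+(4\nu N\theta)^2+\frac{16\nu\sigma^2}{\kappa^2}},
\label{main}
\end{equation}
and the time needed for preparation and read-out together is
\begin{equation}
T_{\rm tot}=\left[\tfrac32+o(1)\right]N^{2\delta}\ln N .
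\label{time}
\end{equation}
These two equations are our main result. Since $\delta>0$ is arbitrary, the overhead can be made to grow more slowly than any given power of $N$.

The energy per atom stays bounded during the pulses as well. In the first pulse the gain never exceeds $O(\sqrt N)$. At the start of the second, the mean and spread of $p$ are $O(N^{-1/2})$, and they are amplified by at most $O(N)$. Those of $q$ are $O(\sqrt N)$. The complete pulse contracts this direction by $e^{-\zeta'}$, so propagating backwards from its end shows that the gain at any intermediate time is at most $1+o(1)$. All centre-of-mass quadratures thus remain $O(\sqrt N)$. Together with Eq.~(\ref{internal}), this gives $\langle n_1^2\rangle=O(1)$ throughout.

We can now compare the precision with the best that any scheme could achieve. Equations (\ref{limits}), (\ref{dl}) and (\ref{main}) give
\begin{equation}
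\left(\frac{\Delta\Omega_{\rm ext}}{\Delta\Omega_{\rm HL}}\right)^2=
\left(1+\frac\nu{2\mu}+\frac1{4\nu}+\frac1{4\mu}\right)
\left(1+(4\nu N\theta)^2+\frac{16\nu\sigma^2}{\kappa^2}\right)+o(1).
\label{ratio}
\end{equation}
For any fixed parameters, the scheme beats every unentangled state with the same $\Delta\ell$ by a factor of order $\sqrt N$. For $\mu\gg\nu\gg1$ and $\kappa\gg\sigma\sqrt\nu$, it approaches the Heisenberg limit itself. It does so for $|\theta|\ll1/(4\nu N)$, and this scale is $\sqrt{\mu/\nu}$ times the single-run uncertainty in $\theta$.

Small amplitudes are already useful. At $\theta=0$, with negligible imaging noise, $\mu=\nu=1/4$ gives $1/(N\tau)$. This is the precision of an ideal superposition of $L=0$ and $L=N$, the limiting form of the cat states of Ref.~\cite{Rico}. The choice $\mu=\nu=1/2$ gives $1/(2N\tau)$, the precision of the ideal NOON state of Ref.~\cite{Dengis}. In each comparison the two probes have the same mean number of quanta per atom.

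\subsection{Particle loss}

Suppose that atoms are lost during the waiting time, at a rate independent of their motion, and that $N'\ge1$ survive. We condition on the loss times. The mean position of the surviving atoms obeys linear equations that do not depend on their number, so we can use the same read-out pulse and the same estimator.

Let $j$ atoms be present, let $p_i$ be any quadrature of $b_i$, and let $\bar p_j$ be its average over the atoms. Removing atom $j$ gives $\bar p_{j-1}=\bar p_j-(p_j-\bar p_j)/(j-1)$. By permutation symmetry, the last term has mean zero and is uncorrelated with $\bar p_j$. The signal is therefore unchanged, and the variance increases by
\begin{equation}
\frac{\langle(p_j-\bar p_j)^2\rangle}{(j-1)^2}
=\frac{\langle(p_1-p_2)^2\rangle}{2}\left(\frac1{j-1}-\frac1j\right).
\label{jump}
\end{equation}
To evaluate this, note that the internal energy above the oscillator zero point is $(j-1)\epsilon/2$, where
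\begin{equation}
\epsilon=\left\langle(a_1-a_2)^\dagger(a_1-a_2)+(b_1-b_2)^\dagger(b_1-b_2)+jg\,v(\bm r_1-\bm r_2)\right\rangle .
\end{equation}
The quantity $\epsilon$ is conserved between losses. It cannot increase at a loss, since the two-atom state is unchanged and $v\ge0$. Initially it is $O(\eta)$, as follows by using the ideal-gas ground state as a trial state. The mode $(b_1-b_2)/\sqrt2$ thus always has occupation $O(\eta)$, and the Cauchy--Schwarz inequality gives $\langle(p_1-p_2)^2\rangle=1+O(\sqrt\eta)$.

We sum Eq.~(\ref{jump}) over the losses, following the quadrature that becomes $p$ at time $\tau$. The similar noise added to mode $a$ is not amplified and is negligible. With $\Delta\Omega_{\rm ext}$ given by Eq.~(\ref{main}), the result is
\begin{equation}
(\Delta\Omega_{\rm loss})^2=[1+o(1)]\left[(\Delta\Omega_{\rm ext})^2
+\frac1{4\mu\tau^2}\left(\frac1{N'}-\frac1N\right)\right].
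\label{loss}
\end{equation}
Heisenberg scaling therefore survives the loss of any fixed number of atoms.

For heavier loss, a benchmark follows from the purification method of Ref.~\cite{Escher}. Let $M=N-N'$ atoms be removed from an arbitrary bosonic probe at the start of the waiting time. Rotating the lost atoms does not affect the others, so $F_Q\le4\tau^2{\rm Var}(L_{\rm kept}-\lambda L_{\rm lost})$ for every real $\lambda$. If $c$ is the covariance of $\ell_1$ and $\ell_2$, this variance equals
\begin{equation}
\left[(\Delta\ell)^2-c\right](N'+\lambda^2M)+c\,(N'-\lambda M)^2 .
\end{equation}
Choose $\lambda=N'/M$ if $c\ge0$ and $\lambda=0$ otherwise. In both cases the variance is at most $(\Delta\ell)^2NN'/M$, so every such probe obeys
\begin{equation}
(\Delta\Omega)^2\ge\frac1{4(\Delta\ell)^2\tau^2}\left(\frac1{N'}-\frac1N\right).
\end{equation}
As $M\to\infty$, the ratio of Eq.~(\ref{loss}) to this bound tends to $1+4\nu+\nu(1+2\nu)/\mu$, which approaches one for small $\nu$. Reducing the squeezing thus brings the scheme arbitrarily close to the loss limit, as also happens for squeezed light \cite{DBS}.

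\section{Dynamics of the stirring pulse}
\label{sec:proof}

It remains to prove the properties of the pulse. The difficulty is that the drive is extensive, and far larger than the interaction detuning $\eta$ when summed over the atoms. We therefore dress the state by sums of few-body operators, following the approach of many-body adiabatic and prethermalisation theorems \cite{BDF,ADHH}. Those theorems concern lattice systems with bounded local terms, so we give the construction needed here in full.

\subsection{Removing the centre of mass}

The internal motion is unaffected if $H_{\rm cm}$ is replaced by $2a^\dagger a-\eta b^\dagger b$, which leaves $|0\rangle_{\rm cm}$ stationary. Up to a phase, $\Xi(t)$ therefore evolves under
\begin{equation}
H'=D+\eta V'+\eta^2\alpha(s)W,
\end{equation}
where $s=t/T$ and
\begin{equation}
D=2\sum_ia_i^\dagger a_i,\qquad V'=V-b^\dagger b,\qquad
W=\frac2N\sum_{i<j}\left[(x_i-x_j)^2-(y_i-y_j)^2\right].
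\end{equation}
The fictitious term $-\eta b^\dagger b$ removes the zero mode. Let $\Phi$ be the vacuum of all the $a_i$ and $b_i$, and let $\Pi$ project onto the kernel of $D$, the lowest Landau level (LLL). Until the final estimate we treat $\eta$ as a small parameter independent of $N$. Note that $\partial_t=\eta^2\zeta^{-1}\partial_s$, with $\zeta^{-1}\le1$.

We call a \emph{cluster operator} a finite sum of terms
\begin{equation}
N^{1-j}{\sum_{i_1,\dots,i_j}}'\,o(i_1,\dots,i_j),
\label{cluster}
\end{equation}
where the prime restricts the sum to distinct indices and $o$ acts on $j$ atoms. The number of terms, the values of $j$, and the largest change of angular momentum caused by each $o$ must be bounded independently of $N$. The operator has degree $d$ if, with $h=h_1+\dots+h_j$, the norms $\|h^ko\,h^{-k-d}\|$ are bounded uniformly in $N$, $s$ and $\zeta$ for each integer $k\ge0$. We require the same of each derivative of $o$ with respect to $s$.

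The operators $D$, $V'$ and $W$ have degree one, because they are built from quadratic operators and from a function with bounded derivatives. The norm condition survives when spectator atoms are included in $h$, as one sees by expanding $h^k$ binomially. Degrees add when two kernels $o$ are multiplied. In the commutator of two terms of the form (\ref{cluster}), only sets of atoms with $m\ge1$ common members contribute. They involve $j+j'-m$ atoms and carry the prefactor
\begin{equation}
N^{2-j-j'}=N^{1-(j+j'-m)}N^{1-m}.
\end{equation}
Commutation with a cluster operator of degree zero therefore preserves the cluster operators of degree one.

Our dressing operators $S$ will be anti-Hermitian cluster operators with kernels
\begin{equation}
o=|f\rangle\langle0|-|0\rangle\langle f|,\qquad\langle0|f\rangle=0,
\label{gen}
\end{equation}
where $|0\rangle$ is the $j$-atom vacuum and every norm $\|h^kf\|$ is bounded. They have degree zero.

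\subsection{Inverting the interaction in the lowest Landau level}

States in the LLL are polynomials in $z_i=x_i+iy_i$ multiplying $\Phi$. For a partition $\bm m=(m_1,\dots,m_j)$ with positive parts, define
\begin{equation}
e_{\bm m}=N^{1-j}{\sum_{i_1,\dots,i_j}}'\,z_{i_1}^{m_1}\cdots z_{i_j}^{m_j}\,\Phi .
\end{equation}
If $O$ is a cluster operator, then $\Pi O\Phi$ is a multiple of $\Phi$ plus a combination of a fixed finite set of the $e_{\bm m}$, with bounded coefficients. Indeed, the bound on angular momentum bounds the degree of the polynomial. Each index that is absent from a monomial can be summed, giving a factor $N+O(1)$.

The average of $v$ in the pair state $(z_1-z_2)^k$, whose relative density is proportional to $r^{2k}e^{-r^2/2}$, is $v_0[w^2/(w^2+2)]^k$, where $v_0=1/[\pi(w^2+2)]$. The projected pair interaction is thus $v_0T_{ij}$, where $T_{ij}$ makes the substitution
\begin{equation}
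z_i\to uz_i+(1-u)z_j,\qquad z_j\to uz_j+(1-u)z_i,\qquad u=\frac{w^2+1}{w^2+2}
\end{equation}
in the polynomial. In particular $\Pi V'\Phi=\frac12(N-1)v_0\Phi$. On the LLL we define
\begin{equation}
G=\Pi V'\Pi-\tfrac12(N-1)v_0=\frac{v_0}N\sum_{i<j}(T_{ij}-1)-\frac1N\sum_{i,j}z_i\frac{\partial}{\partial z_j}.
\end{equation}

This operator preserves the total degree of a polynomial. Consider its action on one monomial in $e_{\bm m}$. Pairs with neither index in the monomial give zero. Pairs with both indices in it give coefficients $O(1/N)$. Pairs with exactly one index in it share a power $m_k$ between an old atom and a new one. The terms that leave the whole power on one of these atoms reproduce $e_{\bm m}$, and the others split $m_k$ into two parts. Consequently
\begin{equation}
Ge_{\bm m}=-\Big(\sum_{k=1}^j\gamma_{m_k}\Big)e_{\bm m}
+\sum_{\bm m'\text{ with }j+1\text{ parts}}C_{\bm m\bm m'}\,e_{\bm m'}
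+\sum_{\bm m'}O(N^{-1})\,e_{\bm m'},
\label{triangular}
\end{equation}
where the $C_{\bm m\bm m'}$ are independent of $N$ and
\begin{equation}
\gamma_1=1,\qquad\gamma_m=v_0\left[1-u^m-(1-u)^m\right]>0\quad(m\ge2).
\end{equation}
For $w\to0$ and $m\ge2$, the $\gamma_m$ give the known multipole energies of a weakly interacting condensate \cite{Mottelson}. A similar triangular structure appears in the exact solutions of Ref.~\cite{Smith}.

At each fixed positive total degree, the matrix in Eq.~(\ref{triangular}) converges to a triangular matrix with non-zero diagonal. Its inverse is therefore bounded for large $N$. It follows that, for any cluster operator $O$, there is an $S$ of the form (\ref{gen}), with each $f$ in the LLL, such that
\begin{equation}
GS\Phi+\Pi O\Phi\propto\Phi,\qquad[D,S]=0 .
\label{solveLLL}
\end{equation}

\subsection{Construction of the dressed state}

A change of frame by $e^{\eta^nS}$ replaces a Hamiltonian $\mathcal H$ by
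\begin{equation}
e^{-\eta^nS}\mathcal He^{\eta^nS}-i\eta^2\zeta^{-1}e^{-\eta^nS}\partial_se^{\eta^nS}.
\label{frame}
\end{equation}
Expansion in commutators preserves the form $D+\sum_{n\ge1}\eta^nH_n$, with each $H_n$ a Hermitian cluster operator of degree one. The derivative term first contributes at order $\eta^{n+2}$.

We make $\Phi$ an eigenvector of each $H_n$ in turn. Suppose that this has been done below order $n$, and that $\Pi H_1\Pi=\Pi V'\Pi$. Order $n$ is treated in two steps.

The first step is needed only for $n\ge2$, since $\Pi H_1\Phi\propto\Phi$ already. Take $S$ from Eq.~(\ref{solveLLL}) with $O=H_n$, and change frame by $e^{\eta^{n-1}S}$. Because $[D,S]=0$, all lower orders are unchanged and $H_n$ becomes $H_n+[H_1,S]$. Since $S$ commutes with $\Pi$, we have $\Pi[H_1,S]\Phi=GS\Phi$. The new $H_n$ thus satisfies $\Pi H_n\Phi\propto\Phi$.

In the second step, for each kernel $o$ of $H_n$ we put
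\begin{equation}
f=-D^{-1}(1-\Pi)\,o|0\rangle
\end{equation}
in Eq.~(\ref{gen}), with $D$ and $\Pi$ restricted to the atoms concerned. This $f$ has the required bounds, since $D$ commutes with $h$ and $L$ and is at least 2 outside the LLL. Changing frame by $e^{\eta^nS}$ adds $[D,S]$ to $H_n$, and $[D,S]\Phi=-(1-\Pi)H_n\Phi$. Hence the new $H_n$ satisfies $H_n\Phi\propto\Phi$. The condition on $H_1$ is preserved because $\Pi[D,S]\Pi=0$, which completes the induction.

We stop at a fixed order $k$ and call the product of the unitaries $U(s)$. It depends on $s$ only through $\alpha(s)$ and its derivatives. It therefore equals the same operator $U_0$ near both ends of the pulse. There every term in the construction conserves angular momentum, so $[U_0,L]=0$.

To bound the remainder, we count the terms in Eq.~(\ref{cluster}) for the kernels (\ref{gen}). This gives
\begin{equation}
\|[K,S]\|=O(N),\qquad\|[K,[K,S]]\|=O(N),\qquad\|[n_1,S]\|=O(1).
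\label{counts}
\end{equation}
For $|\lambda|\le1$, the single and double commutators of $K$ with $e^{\lambda S}$ are then $O(N)$ and $O(N^2)$. Since $K\ge N$, the operators $Ke^{\lambda S}K^{-1}$ and $K^2e^{\lambda S}K^{-2}$ are uniformly bounded.

Now use Taylor's formula with integral remainder in each change of frame (\ref{frame}). Every neglected term is $\eta^{k+1}$, or a higher power, times a cluster operator $O$ of degree one placed between finitely many such exponentials. We have $\|KOK^{-2}\|=O(N)$ and $K^2\Phi=N^2\Phi$. Thus, for a real function $E(s)$,
\begin{equation}
\left\|K\left[H'-i\partial_t-E(s)\right]U(s)\Phi\right\|\le\rho,\qquad\rho=C_k\eta^{k+1}N^3 .
\label{residual}
\end{equation}
Since $n_1\Phi=0$, the last bound in Eq.~(\ref{counts}) also gives
\begin{equation}
\|n_1U(s)\Phi\|=O(\eta).
\label{local}
\end{equation}

\subsection{Comparison with the exact evolution}

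We first show that $U_0\Phi$ approximates the true initial state. Define $J=K+\eta V'$, whose ground state is $\Xi_0$. Since $\|V\|\le Nv(0)/2$, and $b^\dagger b\le K$ commutes with $K$, for small $\eta$ we have
\begin{equation}
\tfrac12\|K\psi\|\le\|J\psi\|\le2\|K\psi\| .
\label{equiv}
\end{equation}

A standard argument bounds the gap of $J$ \cite{Grech}. Let $\phi>0$ be the normalised minimiser of the Hartree energy $\langle\phi|h|\phi\rangle+\frac\eta2\int\phi^2\bar v$, where $\bar v=v*\phi^2$, and let $e_H$ be the minimum. Then $\phi$ is the ground state of $h+\eta\bar v$. Because $v$ has a positive Fourier transform, the self-energy of the distribution $\sum_i\delta(\bm r-\bm r_i)-N\phi^2(\bm r)$ is non-negative. This gives
\begin{equation}
K+\eta V\ge\sum_i\left[h_i+\eta\bar v(\bm r_i)\right]-\frac{\eta N}2\int\phi^2\bar v-\frac{\eta v(0)}2 .
\end{equation}
The right-hand side has lowest eigenvalue $Ne_H-\eta v(0)/2$ and a gap of at least $1-\eta v(0)$. The trial state $\phi^{\otimes N}$ shows that the left-hand side has lowest eigenvalue at most $Ne_H$. By the min--max principle, its gap is at least $1-3\eta v(0)/2$. Subtracting $\eta b^\dagger b$ only changes one centre-of-mass frequency to $1-\eta$. The gap of $J$ therefore exceeds $1/2$ for small $\eta$.

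Now set $\eta=N^{-\delta}$ and take $k$ large enough that $\rho\to0$. Since $K=D+L+N$ and $LU_0\Phi=0$, Eq.~(\ref{residual}) implies $\|(J-E')U_0\Phi\|\le\rho$, where $E'=E(0)+N$. Let $E_0=O(N)$ be the lowest eigenvalue of $J$. If $|E'-E_0|>1/4$, the overlap of $U_0\Phi$ with $\Xi_0$ is at most $4\rho$. Otherwise, the part $\psi_\perp$ of $U_0\Phi$ orthogonal to $\Xi_0$ obeys
\begin{equation}
\|\psi_\perp\|\le4\rho,\qquad\|(J-E_0)\psi_\perp\|\le2\rho .
\end{equation}
These alternatives apply to every coupling between $0$ and $\eta$. The modulus of the overlap is continuous in the coupling and equals one at zero coupling, so the second alternative must hold. By Eq.~(\ref{equiv}), for a suitable choice of the phase of $\Xi_0$,
\begin{equation}
\|K(U_0\Phi-\Xi_0)\|=O(N\rho).
\label{initial}
\end{equation}

Next we bound the growth of errors during the pulse. The operator $J$ commutes with $D+\eta V'=J-L-N$, and $W$ commutes with $V'$. Hence
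\begin{equation}
[J,H']=A(t)[K,W]=2A(t)(Q^\dagger-Q),\qquad Q=\sum_{j=1}^{N-1}(c_{xj}^2-c_{yj}^2),
\end{equation}
where $c_{xj}$ and $c_{yj}$ are the annihilation operators of orthonormal internal coordinates. Let $K_{\rm int}\le K-1$ be the oscillator energy of these coordinates. The operators $Q/2$, $Q^\dagger/2$ and $K_{\rm int}/2$ generate lowest-weight representations of $su(1,1)$, whose Casimir invariant is at least $-1/4$. This gives $Q^\dagger Q\le QQ^\dagger\le(K_{\rm int}+1)^2\le K^2$, and so
\begin{equation}
\|[J,H']\psi\|\le8A(t)\|J\psi\| .
\end{equation}
The exact evolution can therefore increase $\|J\psi\|$ by at most a factor $e^{4\zeta}\le N^8$. Duhamel's formula, with Eqs.~(\ref{residual}) and (\ref{initial}), now yields
\begin{equation}
\left\|K\left(\Xi(t)-e^{-i\int_0^tE\,dt'}U(s)\Phi\right)\right\|\le C_k'\,N^{11}(N+T)\,N^{-\delta(k+1)} .
\end{equation}
Here $T\le2N^{2\delta}\ln N$ and $k$ is arbitrary, so the right-hand side can be made smaller than any given power of $1/N$. Combining this with Eqs.~(\ref{local}) and (\ref{initial}) proves Eq.~(\ref{internal}). An initial error is multiplied by at most $4N^8$, which proves the statement that follows that equation.

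\subsection{Motion of the centre of mass}

At $\Omega=1$, Eq.~(\ref{Hcm}) is $2a^\dagger a$ plus a constant and a slowly varying quadratic term of order $\eta^2$. Commutation with $2a^\dagger a$ multiplies each of $a^2$, $ab$, $ab^\dagger$ and their adjoints by a non-zero number. These monomials can therefore be removed, order by order, by changes of frame with quadratic generators. The resulting linear transformation is $1+O(\eta^2)$, and is the identity near the ends of the pulse. It leaves, up to a constant,
\begin{equation}
[2+O(\eta^4)]\,a^\dagger a+A(t)(b^2+b^{\dagger2})+\eta^4B(s)+O(\eta^k),
\end{equation}
where $B$ is quadratic in $b$ and $b^\dagger$ with bounded coefficients. The last term is a quadratic remainder. It changes the matrix that propagates the quadratures by $O(\eta^kTe^{C\zeta})$, with $C$ independent of $k$, and this is again smaller than any given power of $1/N$ for large $k$.

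Without the remainder, $a$ only changes its phase. In the $(q,p)$ plane, let a solution have length $R$ and make an angle $\beta$ with the direction stretched by $b^2+b^{\dagger2}$. Its equations of motion are
\begin{equation}
\dot R/R=2A\cos2\beta+O(\eta^4),\qquad\dot\beta=-2A\sin2\beta+O(\eta^4).
\end{equation}
Since $\eta^4T=\eta^2\zeta\to0$, the first equation gives the stated bounds on the propagator and its inverse, and in particular $\zeta'\le\zeta+O(\eta^2\zeta)$. The leading term of the second equation is restoring, so a solution that starts at $\beta=0$ keeps $\beta=O(\eta^2\zeta)$. Its length grows by $\exp[\zeta+O(\eta^2\zeta)]$. The map preserves area, and Eq.~(\ref{squeeze}) follows.

\subsection{A solvable variant at finite atom number}

The estimates above are asymptotic. An explicit solution for every $N$ exists if we adopt the LLL approximation and allow an interaction of the form $f_0(r)+f_2(r)\cos2\vartheta$, where $\vartheta$ is the polar angle of the pair separation. This is the angular dependence for dipoles that are tilted into the plane and rotate with the stirrer. None of the preceding results depends on this variant.

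Let $d_{ij}=(b_i-b_j)/\sqrt2$, and let $f_{20}$ be the matrix element of the interaction between relative angular momenta 0 and 2. On the internal vacuum, the interaction acts as a constant plus $(f_{20}/\sqrt2)\sum_{i<j}d_{ij}^{\dagger2}$. The internal part of the stirring potential acts as $(2A/N)\sum_{i<j}d_{ij}^{\dagger2}$. These terms cancel if the two anisotropies are switched together so that
\begin{equation}
A=-\frac{Nf_{20}}{2\sqrt2}.
\end{equation}
The internal vacuum is then stationary, and a pulse of constant $A$ takes only $\zeta/(2A)$, a time logarithmic in $N$.

As an illustration, take $N=12$, $A=0.03$ and a trap frequency of $2\pi\times2.1$~kHz, as in Ref.~\cite{Rico}, and choose $\mu=\nu=1/2$. The first pulse then lasts $2.0$~ms, whereas adiabatic nucleation takes seconds \cite{Rico,Cooling}. At $\theta=0$ and large read-out gain, $\tau\Delta\Omega_{\rm ext}=1/24\approx0.042$. Equations (\ref{limits}) and (\ref{dlexact}) give $\tau\Delta\Omega_{\rm SN}\approx0.094$ for the same $\Delta\ell$. These figures omit corrections from higher Landau levels.

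\section{Conclusions}

We have shown that a condensate in a rotating anisotropic trap can serve as a Heisenberg-limited gyroscope for arbitrarily large atom number. The scheme starts from the ordinary ground state, avoids the vortex-nucleation transition, and ends with a measurement of the position of the cloud. Its overhead time can grow more slowly than any given power of $N$, and its energy per atom stays bounded. By adjusting the squeezing, its precision can be brought arbitrarily close to the quantum limit either with or without particle loss.

Several practical questions remain. We have not evaluated the constants in Eq.~(\ref{internal}), which depend on $\delta$ and $w$, so the proof does not say at what atom number the asymptotic regime begins. We have assumed zero temperature, an exactly harmonic trap, noiseless controls, and a rotation that acts only during the waiting time. The axis of the read-out pulse must be set to within an angle of order $1/N$. An error in the trap frequency enters $\theta$ in the same way as $\Omega_{\rm ext}$, although a small constant offset can be cancelled by a second run with the opposite sense of stirring. Finally, we have treated loss only during the waiting time. After a loss the signal and noise obey Eq.~(\ref{loss}), but our bound on the size of the cloud during the read-out pulse no longer applies. Extending that bound to excited internal states is a natural next step, and would also open the way to finite temperatures.

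\end{document}
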